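\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\In}{\operatorname{in}}
\newcommand{\Out}{\operatorname{out}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathbb{E}}

\title{Linear Loss for Noisy Minor-Free Graphs,\\ and a Polynomial Ratio for Treewidth Interdiction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study MAX-$k$-CSPs obtained from a planar or minor-free instance with $m$ clauses by adding $\delta m$ adversarial clauses. For the planar case, Bansal, Reichman and Umboh gave a $(1+O(\epsilon+\delta\log m\log\log m))$-approximation in quasi-polynomial time. The dependence on $m$ has since been removed only for instances of bounded degree. We give a deterministic $(1+O(\epsilon+\delta))$-approximation in time $f(\epsilon)\poly(m)$, for every fixed excluded minor and with no restriction on degrees. The linear dependence on $\delta$ is optimal unless $\mathrm P=\mathrm{NP}$. A related technique gives, for every fixed $w$, a randomized polynomial-time $O(w^3)$-approximation for deleting edges or vertices of minimum weight to reach treewidth $w$. The previous ratio independent of the size of the graph was at least doubly exponential in $w$.
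\end{abstract}

\section{Introduction}
Constraint satisfaction problems are much easier when their constraints interact in a planar way. MAX-$k$-SAT has no approximation scheme in general unless $\mathrm P=\mathrm{NP}$ \cite{Hastad}, but it has one on planar instances \cite{KM}. The reason is Baker's decomposition \cite{Baker}: deleting an $\epsilon$ fraction of the edges of a planar graph leaves treewidth $O(1/\epsilon)$, and what remains is solved by dynamic programming. The same holds whenever a fixed minor is excluded \cite{DeVos,DHK}. We ask how much of this survives when a small part of the input is arbitrary.

\medskip\noindent{\bf Noisy graph models.}
The \emph{factor graph} of a formula joins each clause to the variables that occur in it, and a formula is \emph{planar} if its factor graph is. We use the model of Bansal, Reichman and Umboh \cite{BRU}, which follows that of Magen and Moharrami \cite{MM} for independent set. An adversary adds $\delta m$ clauses of length $k$ to a planar $k$-SAT formula $\Phi_0$ with $m$ clauses. The algorithm sees only the resulting formula $\Phi$. If it knew the noisy clauses, it could drop them and lose just $(\delta+\epsilon)m$. The question is whether a comparable loss is possible without knowing them.

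\medskip\noindent{\bf Previous Work.}
The algorithm of \cite{BRU} finds a $(1+O(\epsilon+\delta\log m\log\log m))$-approximate assignment in time $m^{O(\log\log m)^2/\epsilon}$. This gives no guarantee when $\delta$ is a small constant. Gupta, Lee, Li, Manurangsi and W\l odarczyk \cite{GLLMW} obtained the ratio $1+O(\epsilon+\delta)$ when the factor graph has bounded degree. The Sherali--Adams hierarchy can estimate optimal values in the presence of noise \cite{MM,RWZ}, but those arguments do not produce a solution.

The main tool of \cite{BRU} is an algorithm for \emph{Bounded Treewidth Interdiction}: delete a cheapest set of edges so that the treewidth becomes at most $w$. In polynomial time it reaches treewidth $O(w\log w)$ at $O(\log n\log\log n)$ times the optimal cost. For fixed $w$, ratios independent of $n$ are known. They are $O(\log w)$ for unweighted vertex deletion, and $3+\epsilon$ for unweighted edge deletion in graphs of bounded degree \cite{GLLMW}. Edge deletion in general graphs is a special case of weighted vertex deletion. For the latter, W\l odarczyk \cite{Wlo} gave a randomized algorithm that runs in time $O_w(n^{O(w)})$. Its ratio depends only on $w$, but is at least doubly exponential in $w$.

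\medskip\noindent{\bf Limitations of Current Approaches.}
Interdiction algorithms do not give a linear loss when used as a black box. Baker's decomposition shows that $O(\delta+1/w)m$ deletions suffice to reach treewidth $w$, so a ratio $\alpha(w)$ gives a loss of $O(\alpha(w)(\delta+1/w))m$. Even the ratio $O(\log w)$, which is not known for edge deletion, would only give $O(\delta\log(1/\delta))m$. When degrees are bounded, one can instead cut the graph into components of constant size. A star shows that this fails for general degrees. A planar graph can have vertices at many different scales of degree, and a single noisy edge can obstruct the decomposition at all of them. An algorithm that treats the scales one at a time may pay for that edge once per scale.

\subsection{Our Contributions}
Our main result is that a loss linear in the noise is always achievable.

\begin{theorem}\label{thm:sat}
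Fix $k\ge2$. Let $\Phi$ be obtained by adding $\delta m$ clauses of length $k$ to a planar $k$-SAT formula with $m$ clauses. There is a deterministic algorithm that, given $\Phi$ and $\epsilon\in(0,1/2]$, finds an assignment satisfying at least
\[
\OPT-\bigl(4(k-1)\delta+\epsilon\bigr)m\ \ge\ \bigl(1-O(\epsilon+\delta)\bigr)\OPT
\]
clauses in time $f(\epsilon)\poly(|\Phi|)$, where $f(\epsilon)=2^{(1/\epsilon)^{O(1/\epsilon)}}$.
\end{theorem}

\noindent{\em Remark.}
The dependence on $\delta$ is optimal up to a constant factor for $k\ge3$. For every $\eta>0$, it is NP-hard to distinguish satisfiable $k$-SAT formulas from those in which at most a $1-2^{-k}+\eta$ fraction of the clauses can be satisfied \cite{Hastad}. Use such a formula as the noise, and let $\Phi_0$ consist of disjoint clauses on fresh variables. It follows that for fixed $\delta>0$ and $c<2^{-k}$, a loss of $c\delta m$ cannot be guaranteed in polynomial time unless $\mathrm P=\mathrm{NP}$.

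\paragraph{General framework.}
Theorem \ref{thm:sat} follows from a version of Baker's decomposition that tolerates noise.

\begin{theorem}\label{thm:dec}
Fix integers $h>a\ge1$. Let $G=(V,E)$ have positive edge costs $c$, and let $\Delta$ be the least cost of an edge set whose deletion leaves no $K_{a+1,h}$ minor. There is a deterministic algorithm that, given $G$, $c$ and $\epsilon\in(0,1/2]$, finds $F\subseteq E$ with
\[
c(F)\le(a^2-a+2)\,\Delta+\epsilon\,c(E),
\]
together with a tree decomposition of $G-F$ of width $(1/\epsilon)^{O(1/\epsilon)}$. Its running time is $2^{(1/\epsilon)^{O(1/\epsilon)}}$ times a fixed polynomial in the input size.
\end{theorem}

The coefficient of $\Delta$ depends on neither $\epsilon$ nor the size of $G$. It is $4$ for planar graphs and for graphs of any fixed genus, since these exclude some $K_{3,h}$. It is at most $h^2$ for $K_h$-minor-free graphs, since these exclude $K_{h-1,h-1}$.

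To deduce Theorem \ref{thm:sat} we may assume $\delta\le1$, as the claim is trivial otherwise. Let $G$ be the factor graph of $\Phi$ with unit costs, so that $c(E)\le2km$. Deleting all but one edge at each noisy clause leaves a planar graph. Hence $\Delta\le(k-1)\delta m$ for $a=2$ and $h=3$. Apply Theorem \ref{thm:dec} with $\epsilon/(2k)$ and drop every clause incident to an edge of $F$. At most $(4(k-1)\delta+\epsilon)m$ clauses are dropped, and we solve the remaining formula exactly in time exponential in the width. The multiplicative bound follows from $\OPT\ge m/2$. The same argument gives additive loss $O(\epsilon+\delta)$ times the total weight for weighted CSPs of fixed arity and domain size and any fixed excluded minor. One gives each edge the weight of its constraint.

Our second result concerns interdiction itself, where no additive error is allowed.

\begin{theorem}\label{thm:bti}
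Let $G$ be an $n$-vertex graph with positive costs on its edges (respectively, vertices), and let $w\ge1$. Let $\OPT$ be the least cost of an edge (vertex) set whose deletion leaves treewidth at most $w$. A randomized algorithm finds, in expected time $n^{O(w)}$, an edge (vertex) set of expected cost $O(w^3)\OPT$ whose deletion leaves treewidth $O(w)$. With additional time $g(w)\poly(n)$, for some function $g$, the treewidth can be made at most $w$.
\end{theorem}

This reduces the ratio of \cite{Wlo} from doubly exponential to polynomial, with a running time of the same form. Neither of our theorems subsumes \cite{BRU} when the parameters grow with the input. Theorem \ref{thm:sat} takes time doubly exponential in $1/\epsilon$, and Theorem \ref{thm:bti} takes polynomial time only for fixed $w$. We do not know whether the ratio $O(\log w)$ is achievable in Theorem \ref{thm:bti}, or whether the coefficient of $\Delta$ in Theorem \ref{thm:dec} must grow with $a$.

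\paragraph{Overview of Techniques.}
Both algorithms use the same device to avoid paying repeatedly for the same noise. Suppose that a subgraph $Q$ has already been decomposed and meets the rest of the graph in few vertices. The noise inside $Q$, of unknown cost $C$, now matters only through the connections it creates among those vertices. Given a budget $y$, we draw a threshold $\theta$ with $\Pr[\theta\ge x]\approx\min(1,y/x)$, and we destroy every such connection that can be destroyed at cost at most $\theta$. Each connection costs at most about $y$ in expectation. If $\theta\ge C$, then the surviving connections all exist without the noise, so we may treat $Q$ as noise-free from then on. The remaining noise thus falls by at least $\min(y,C)$ in expectation.

For Theorem \ref{thm:dec}, we group the vertices into levels by degree. We show that, at a small additive cost, each component below a given level has at most $a$ neighbors above it. It is essential that $a$ does not depend on $\epsilon$. We cluster each level by local search, and give each cluster a budget proportional to the cost of its own boundary. Local optimality bounds the cost of the level in terms of exactly the quantities $\min(y,C)$, so the costs telescope over the levels.

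For Theorem \ref{thm:bti} there are no levels, and we must control all systems of disjoint paths through $Q$. There are exponentially many of these, but a dimension argument shows that the collection changes only $O(w^2)$ times along any sequence of deletions. We also need a relaxed notion of solution that is preserved exactly when the noise in $Q$ is forgotten, so that no error accumulates.

\paragraph{Other Related Work.}
Our local search adapts the minimum-cut local search of \cite{GLLMW} for $k$-Subset Edge Separator, which is akin to the expansion moves of \cite{BVZ}. W\l odarczyk \cite{Wlo} samples deletions inside subgraphs of small boundary with probability inversely proportional to their cost, and charges them to the decrease of the optimum. Our threshold step builds on this idea. His algorithm guesses the type of the optimal solution in the subgraph, whereas ours guesses only an upper bound on its cost. The count of components with many neighbors in Lemma \ref{lem:structure} is a standard argument in kernelization (see \cite{Kim}). The encoding of disjoint paths by determinants in Lemma \ref{lem:chain} is classical in the theory of gammoids \cite{Mason}, and was applied to cut problems in \cite{KW}.

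\section{Notation and Preliminaries}
Graphs are finite and simple. For a function $c$ and a set $A$ we write $c(A)=\sum_{x\in A}c(x)$. The \emph{neighbors} $N(C)$ of a vertex set $C$ are the vertices outside $C$ that are adjacent to it. We write $V(Z)$ for the set of endpoints of an edge set $Z$, and also regard $Z$ as a graph on $V(Z)$. Let $\kappa_J(A,B)$ be the maximum number of vertex-disjoint $A$--$B$ paths in $J$. By Menger's theorem, this is the least size of a vertex set meeting all $A$--$B$ paths.

\paragraph{Minor-free graphs.} We need only the existence of Baker's decomposition.

\begin{lemma}[\cite{DeVos,DHK}]\label{lem:baker}
For every $h$ there is a positive integer $c_h$ such that, for every integer $M\ge2$, the vertices of any $K_{2h}$-minor-free graph can be partitioned into $M$ sets so that deleting any one of them leaves treewidth at most $c_hM$.
\end{lemma}

\paragraph{Treewidth.}
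Treewidth does not increase under taking minors, and a graph of treewidth $w$ is $w$-degenerate. Suppose that the vertices are ordered so that each vertex $v$ reaches at most $w$ later vertices by paths whose inner vertices precede $v$. Then the ordering yields a tree decomposition of width at most $w$. We also use two standard separator bounds.

\begin{lemma}\label{lem:sep}
Let $\tw(J)\le w$.
\begin{enumerate}
\item[(i)] For vertex weights $\omega\ge0$ and $\lambda>0$, there is a set $Y$ of at most $(w+1)\omega(V(J))/\lambda$ vertices such that every component of $J-Y$ has weight at most $\lambda$.
\item[(ii)] For a positive integer $x$, every set $Y$ of at least $3x$ vertices has a partition $(A,B)$ with $|A|,|B|\ge x$ and $\kappa_J(A,B)\le w+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), root a tree decomposition. Repeatedly take a lowest node whose subtree carries remaining weight more than $\lambda$, add its bag to $Y$, and discard the vertices in the subtree. For (ii), there is a separation of order at most $w+1$ with at most $2|Y|/3\le|Y|-x$ vertices of $Y$ strictly on each side \cite{RS2}. Distribute the vertices of $Y$ in the separator so that each side gets at least $x$.
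\end{proof}

\section{Decomposing Noisy Minor-Free Graphs}
In this section we prove Theorem \ref{thm:dec}. Let $n=|V|$ and assume $E\neq\emptyset$. Let $d(v)$ be the total cost of the edges at $v$ in the input graph $G$, so that $d(V)=2c(E)$. These degrees are never updated. Put $\rho=a^2-a+2$ and
\[
M=\lceil50\rho/\epsilon\rceil,\quad \gamma=1/M,\quad w_0=c_hM,\quad B=a(w_0+1)M,
\]
\[
\beta=hw_0^a,\quad \Gamma=6\beta BM,\quad K=B\Gamma^M.
\]
Thus $K=(1/\epsilon)^{O(1/\epsilon)}$.

\subsection{Levels}
First discard the vertices with $d(v)<\gamma d(V)/n$. The \emph{band} of any other vertex $v$ is $\lfloor\log_\Gamma d(v)\rfloor$. Choose the residue class of bands modulo $M$ with the least total degree, and discard its vertices too. The edges at discarded vertices go into the output. They cost at most $2\gamma d(V)$. Call the remaining graph $H_1$.

The remaining bands form runs of $M-1$ consecutive integers. Group the vertices by run, and let $L_1,\dots,L_T$ be the nonempty groups in increasing order of degree. Write $X_t=L_t\cup\dots\cup L_T$, with $X_{T+1}=\emptyset$, and let $\tau_t=\max_{v\in L_t}d(v)$. A whole band is missing between any two levels, so
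\begin{equation}\label{eq:levels}
d(v)\ge\tau_t/\Gamma^M\ \text{ for }v\in L_t,\qquad d(v)\ge\Gamma^{s-t}\tau_t\ \text{ for }v\in L_s,\ s>t.
\end{equation}
In particular $\Gamma^{T-1}\le Mn$.

\begin{definition}
A subgraph $J$ of $H_1$ is \emph{$t$-separated} if every component of $J-X_{t+1}$ has at most $K$ vertices in $L_t$ and at most $a$ neighbors in $J$. A set $F\subseteq E(J)$ is \emph{$t$-valid} for $J$ if $J-F$ is $s$-separated for all $s$ with $t\le s\le T$.
\end{definition}

Subgraphs of $t$-separated graphs are $t$-separated, and every subgraph of $H_1$ is vacuously $0$-separated. The next lemma is the only place where the excluded minor is used.

\begin{lemma}\label{lem:structure}
$H_1$ has a $1$-valid set of cost at most $\Delta+3\gamma d(V)$.
\end{lemma}
\begin{proof}
Delete edges of cost at most $\Delta$ from $H_1$ so that no $K_{a+1,h}$ minor remains, and hence no $K_{2h}$ minor. By Lemma \ref{lem:baker}, we can then delete vertices of total degree at most $\gamma d(V)$ to get a graph $J_0$ of treewidth at most $w_0$. For $t=1,\dots,T$ we obtain a $t$-separated graph $J_t$ from $J_{t-1}$ by deleting two sets $Z_t,Z_t'\subseteq L_t$. Call the components of $J_{t-1}-X_t$ \emph{low}. By induction, each has at most $a$ neighbors.

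Apply Lemma \ref{lem:sep}(i) to $J_{t-1}-X_{t+1}$ with $\lambda=B\tau_t$, using weight $d(v)$ on $L_t$ and zero elsewhere. Let $Y$ be the resulting set. Let $Z_t$ consist of $Y\cap L_t$ and the neighbors in $L_t$ of the low components that meet $Y$. Then
\[
d(Z_t)\le a|Y|\tau_t\le a(w_0+1)d(L_t)/B=\gamma d(L_t).
\]
Every component of $J_{t-1}-X_{t+1}-Z_t$ either avoids $Y$ or is a low component. So it has weight at most $B\tau_t$, and by \eqref{eq:levels} it has at most $K$ vertices in $L_t$.

Call such a component \emph{bad} if it has more than $a$ neighbors in $X_{t+1}$. We claim that at most $\beta|X_{t+1}|$ components are bad. Choose $a+1$ of these neighbors for each bad component. Start with the edgeless graph on $X_{t+1}$ and go through the bad components in turn. Whenever the chosen neighbors of a component include a nonadjacent pair, join one such pair. The resulting graph is a minor of $J_0$, so it is $w_0$-degenerate. It therefore has at most $w_0|X_{t+1}|$ edges and at most $w_0^a|X_{t+1}|$ cliques of size $a+1$. A bad component that added no edge chose one of these cliques. No clique is chosen $h$ times, since that would give a $K_{a+1,h}$ minor. This proves the claim.

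Let $Z_t'$ be the set of vertices of $L_t$ in bad components. Deleting it breaks the bad components into low components, so $J_t$ is $t$-separated. By \eqref{eq:levels},
\[
\sum_t d(Z_t')\le\beta B\sum_t|X_{t+1}|\tau_t=\beta B\sum_s\sum_{v\in L_s}\sum_{t<s}\tau_t\le\frac{\beta B}{\Gamma-1}\,d(V)\le\gamma d(V).
\]
The required set consists of the edges deleted at the start and all edges at deleted vertices. Removing it from $H_1$ leaves $J_T$ and some isolated vertices.
\end{proof}

The algorithm processes the levels in increasing order. In the next two subsections we fix $t$ and a $(t-1)$-separated spanning subgraph $H$ of $H_1$. We again call the components of $H-X_t$ \emph{low}.

\subsection{The Clustering Step}
We first list the possible ways in which a cluster can meet $L_t$ and attach to $X_{t+1}$. Keeping this list short makes the exponent of $n$ independent of $\epsilon$.

For $v\in L_t$ and $u\in X_t\setminus\{v\}$, let $E(v,u)$ be the set of edges of $H$ at $v$ whose other end is $u$ or lies in a low component adjacent to $u$. Call $u$ a \emph{partner} of $v$ if $c(E(v,u))>\gamma d(v)/(K+a)$. An edge at $v$ lies in $E(v,u)$ for at most $a$ vertices $u$, so $v$ has at most $a(K+a)M$ partners.

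A \emph{candidate} is a pair $(A,S)$ with $A\subseteq L_t$, $S\subseteq X_{t+1}$, $|A|\le K$ and $|S|\le a$, of one of two kinds:
\begin{itemize}
\item $A=\emptyset$ and $S=N(C)\cap X_{t+1}$ for a low component $C$; or
\item $A\cup S$ can be ordered so that each vertex after the first is a partner of an earlier vertex of $A$.
\end{itemize}
There are $K^{O(K)}n$ candidates, and they can be listed in time $K^{O(K)}\poly(n)$.

\begin{lemma}\label{lem:cand}
Suppose $H-F$ is $t$-separated. There is $F^+\supseteq F$ with $c(F^+\setminus F)\le\gamma d(L_t)$ such that every component $C$ of $H-F^+-X_{t+1}$ has a candidate $(A,S)$ with $C\cap L_t=A$ and $N_{H-F^+}(C)\subseteq S$.
\end{lemma}
\begin{proof}
For $v\in L_t$, let $C_v$ be its component in $H-F-X_{t+1}$. Add $E(v,u)$ to $F$ for every $u\ne v$ in $(C_v\cap L_t)\cup N_{H-F}(C_v)$ that is not a partner of $v$. This costs at most $\gamma d(v)$. Doing so for all $v$ gives $F^+$.

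Consider a path in $H-F^+$ from $v\in L_t$ to another vertex $u\in X_t$, with no inner vertex in $X_t$. Then $u\in(C_v\cap L_t)\cup N_{H-F}(C_v)$, and the first edge of the path lies in $E(v,u)\setminus F^+$. So $u$ is a partner of $v$. Hence, if $C$ meets $L_t$, then $(C\cap L_t,N_{H-F^+}(C))$ is a candidate of the second kind. Otherwise $C$ lies in a low component, which gives a candidate of the first kind.
\end{proof}

For $U\subseteq V(H)\setminus X_{t+1}$ and $S\subseteq X_{t+1}$, let $\In(U,S)$ be the set of edges of $H$ with one end in $U$ and the other in $U\cup S$. Let $\Out(U,S)$ be the set of all other edges with an end in $U$. A \emph{clustering} is a partition of $V(H)\setminus X_{t+1}$ into clusters $Q$, each with at most $K$ vertices in $L_t$ and with a set $S_Q\subseteq X_{t+1}$ of at most $a$ \emph{anchors}. It \emph{cuts} the edges $D=\bigcup_Q\Out(Q,S_Q)$. The graph $H-D$ is $t$-separated.

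\paragraph{The \textsc{Cluster} algorithm.}
\begin{enumerate}
\item Initialization. Start with singleton clusters without anchors. Let $\eta=\gamma d(V)/n^2$.
\item Local search. A \emph{move} consists of a candidate $(A,S)$ and a set $U\subseteq V(H)\setminus X_{t+1}$ with $U\cap L_t\subseteq A$. It takes the vertices of $U$ out of their clusters and makes $U$ a new cluster with anchors $S$. While some move decreases $c(D)$ by more than $\eta$, perform it.
\end{enumerate}

A move affects only the edges with an end in $U$, and it decreases $c(D)$ by
\begin{equation}\label{eq:gain}
c\bigl(\In(U,S)\cap D\bigr)-c\bigl(\Out(U,S)\setminus D\bigr).
\end{equation}
Let $z$ be the indicator vector of $U$. Since $z_uz_v=(z_u+z_v-|z_u-z_v|)/2$, the expression \eqref{eq:gain} is a linear function of $z$ minus a nonnegative combination of terms $|z_u-z_v|$. So one minimum cut computation finds the best move for a given candidate. At most $c(E)/\eta\le Mn^2$ moves are performed.

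For the final clustering, put $E_Q=\In(Q,S_Q)$ and define the \emph{budget} $y_Q=c(\Out(Q,S_Q))/2$. The sets $E_Q$ and $D$ are pairwise disjoint, and $\sum_Qy_Q\le c(D)$. For $F\subseteq E(H)$ let
\[
\mu(F)=c(F\cap D)+\sum_Q\min\bigl\{y_Q,\,c(F\cap E_Q)\bigr\}.
\]
The usual analysis of local search compares $c(D)$ with $c(F)$. We need to compare it with the smaller quantity $\mu(F)$.

\begin{lemma}\label{lem:cluster}
If $H-F$ is $t$-separated, then $c(D)\le2\mu(F)+2\gamma d(L_t)+n\eta$.
\end{lemma}
\begin{proof}
Take $F^+$ from Lemma \ref{lem:cand}. Call a cluster $Q$ \emph{light} if $c(F^+\cap E_Q)<y_Q$, and \emph{heavy} otherwise. For each component $C$ of $H-F^+-X_{t+1}$, let $(A_C,S_C)$ be its candidate, and let $U_C$ be the set of vertices of $C$ in light clusters. This defines a move, so
\[
c\bigl(\In(U_C,S_C)\cap D\bigr)\le c\bigl(\Out(U_C,S_C)\setminus D\bigr)+\eta.
\]
We sum this inequality over the at most $n$ components.

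Every edge of $D\setminus F^+$ with no end in a heavy cluster appears on the left. Indeed, it has an end in some $U_C$, and its other end lies in $U_C$ or in $N_{H-F^+}(C)\subseteq S_C$.

Now let $uv$ appear on the right, with $u\in U_C$ in the light cluster $Q$. Since $uv\notin D$, we have $uv\in E_Q$ and $v\in Q\cup S_Q$. If $uv\notin F^+$, then $v\in Q$ implies $v\in U_C$, and $v\in S_Q$ implies $v\in S_C$. Both contradict $uv\in\Out(U_C,S_C)$. So $uv\in F^+\cap E_Q$. Each edge appears on the right at most twice.

The edges of $D$ with an end in a heavy cluster $Q$ cost $2y_Q$. Altogether,
\[
c(D)\le c(F^+\cap D)+\sum_{Q\text{ heavy}}2y_Q+\sum_{Q\text{ light}}2c(F^+\cap E_Q)+n\eta\le2\mu(F^+)+n\eta.
\]
Finally, $\mu(F^+)\le\mu(F)+c(F^+\setminus F)$.
\end{proof}

\subsection{The Threshold Step}
The graph $H-D$ is already $t$-separated. We now delete further edges, so that the part of a valid set that paid for $D$ is not needed again. A \emph{$Q$-path} is a path with edges in $E_Q$ that joins two distinct anchors of $Q$ and has all its inner vertices in $Q$.

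\paragraph{The \textsc{Threshold} algorithm.}
\begin{enumerate}
\item Draw an integer $j\ge1$ with $\Pr[j\ge i]=(1+\gamma)^{1-i}$, and let $\xi=(1+\gamma)^j$.
\item For every cluster $Q$ and every pair of its anchors, compute a cheapest subset of $E_Q$ meeting all $Q$-paths between that pair. This is a minimum cut problem.
\item Let $D'$ be the union of those cuts that cost at most $\xi y_Q$. Return $H'=H-D-D'$.
\end{enumerate}

For every $x>0$ we have
\begin{equation}\label{eq:tail}
\min\{1,1/x\}\le\Pr[\xi\ge x]\le(1+\gamma)/x.
\end{equation}

\begin{lemma}\label{lem:threshold}
We have $\E[c(D\cup D')]\le(1+\gamma)\rho\,c(D)/2$. Moreover, if $F$ is $t$-valid for $H$, then there is a set $F'$, depending on $j$, that is $(t+1)$-valid for $H'$ and satisfies $\E[c(F')]\le c(F)-\mu(F)$.
\end{lemma}
\begin{proof}
By \eqref{eq:tail}, each cut computed for $Q$ contributes at most $(1+\gamma)y_Q$ to the expected cost. There are at most $\binom a2$ of them, and $1+\binom a2=\rho/2$. This proves the first claim.

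Call $Q$ \emph{cleared} if $c(F\cap E_Q)\le\xi y_Q$. Obtain $F'$ from $F$ by removing $D$, $D'$, and $E_Q$ for every cleared $Q$. By \eqref{eq:tail},
\[
c(F\cap E_Q)\cdot\Pr[Q\text{ is cleared}]\ge\min\{y_Q,c(F\cap E_Q)\},
\]
which gives the bound on $\E[c(F')]$.

To prove validity, consider a path in $H'-F'$ between two distinct vertices of $X_{t+1}$, with no inner vertex in $X_{t+1}$. We claim that $H-F$ also has such a path with the same ends. The given path is a single edge inside $X_{t+1}$ or a $Q$-path for some $Q$. It avoids $F$ unless it is a $Q$-path and $Q$ is cleared. In that case the minimum cut for its two ends was not deleted, so that cut costs more than $\xi y_Q\ge c(F\cap E_Q)$. Hence some $Q$-path with the same ends avoids $F$, as claimed.

Now let $s\ge t+1$, and let $C'$ be a component of $H'-F'-X_{s+1}$. If $C'$ avoids $X_{t+1}$, then it lies in one cluster, has no vertex in $L_s$, and has at most $a$ neighbors. Otherwise, split paths at their vertices in $X_{t+1}$ and apply the claim to each segment. This shows that $C'\cap X_{t+1}$ lies in a single component $C$ of $H-F-X_{s+1}$, and that $N_{H'-F'}(C')\subseteq N_{H-F}(C)$. As $L_s\subseteq X_{t+1}$, both bounds for $C$ carry over to $C'$.
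\end{proof}

\subsection{Putting it together}
\begin{proof}[Proof of Theorem \ref{thm:dec}]
For $t=1,\dots,T$, run \textsc{Cluster} and then \textsc{Threshold} on $H_t$ to obtain $H_{t+1}$, using independent integers $j_t$. Output $E\setminus E(H_{T+1})$.

The graph $H_{T+1}$ is $t$-separated for every $t$, whatever the values $j_t$ are. Order its vertices by increasing level. Let $v\in L_t$, and let $C$ be its component in $H_{T+1}-X_{t+1}$. Every later vertex that $v$ reaches through earlier vertices lies in $(C\cap L_t)\cup N(C)$. So we obtain a tree decomposition of width at most $K+a$. The discarded vertices are isolated and get bags of their own.

Let $F_1$ be the set from Lemma \ref{lem:structure}, and obtain $F_{t+1}$ from $F_t$ by Lemma \ref{lem:threshold}. Let $D_t$ be the set cut by \textsc{Cluster} at level $t$. Lemmas \ref{lem:cluster} and \ref{lem:threshold} give
\[
\E[c(D_t)]\le2\,\E[c(F_t)-c(F_{t+1})]+2\gamma d(L_t)+n\eta.
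\]
Summing over the $T\le n$ levels,
\[
\sum_t\E[c(D_t)]\le2c(F_1)+3\gamma d(V)\le2\Delta+18\gamma c(E).
\]
So the edges deleted from $H_1$ have expected cost at most $(1+\gamma)\rho(\Delta+9\gamma c(E))$.

It remains to remove the randomness. We have $\E[j_t]=M+1\le2M$. By Markov's inequality, $\sum_tj_t\le2M^2T$ with probability at least $1-\gamma$. Conditioning on this event multiplies the expected cost by at most $1/(1-\gamma)$. The number of sequences in the event is
\[
\binom{2M^2T}{T}\le(2eM^2)^T\le\Gamma^T\le\Gamma Mn.
\]
We try all of them and keep the cheapest output. Including the edges at discarded vertices, its cost is at most
\[
\frac{1+\gamma}{1-\gamma}\,\rho\bigl(\Delta+9\gamma c(E)\bigr)+4\gamma c(E)\le\rho\Delta+15\rho\gamma c(E)\le\rho\Delta+\epsilon c(E).
\]
Here we used $\Delta\le c(E)$, $\rho\ge2$ and $\gamma\le1/100$. The running time is $K^{O(K)}$ times a polynomial.
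\end{proof}

\section{Bounded Treewidth Interdiction}
We now prove Theorem \ref{thm:bti}. This section is independent of the previous one and reuses some of its letters. It suffices to treat vertex deletion. For edge deletion, subdivide each edge by a vertex of the same cost, and give each original vertex the total cost of its edges. Subdivision preserves treewidth, and deleting an original vertex can be replaced by deleting its edges.

Throughout, $p=w+1$ and $b=6p$. We write $H$ for the current graph, which is a subgraph of $G$.

\subsection{Cores and Pieces}
The \emph{boundary} of $Z\subseteq E(H)$ is $\partial Z=V(Z)\cap V(E(H)\setminus Z)$.

\begin{definition}
A \emph{core} of $H$ is a set $R$ of $24b$ vertices such that $\kappa_H(A,B)=2b$ for all $A,B\subseteq R$ of size $2b$. An edge set $Z$ is \emph{tame} if $|V(Z)\cap R|<2b$ for every core $R$. A \emph{piece} is a tame edge set $Z$ with $|\partial Z|\le b$.
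\end{definition}

All cores can be listed in time $n^{O(w)}$. Subsets of tame sets are tame. A core of a subgraph $H'$ is a core of $H$, so if $Z$ is a piece of $H$, then $Z\cap E(H')$ is a piece of $H'$. The first part of the next lemma is the classical argument of Robertson and Seymour \cite{RS13}.

\begin{lemma}\label{lem:core}
\begin{enumerate}
\item[(i)] If $H$ has no core, then $\tw(H)<26b$.
\item[(ii)] Let $|\partial Z|\le b$. If $Z$ is covered by $11$ tame sets, or if $\tw(Z)\le w$, then $Z$ is a piece.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We show by induction on $|V(J)|$ that for every subgraph $J$ and every set $R$ of at most $24b$ of its vertices, $J$ has a tree decomposition with bags of size at most $26b$, one of which contains $R$. We may assume $|V(J)|>24b$, and enlarge $R$ to size $24b$. As $R$ is not a core, $J$ has a separation $(V_1,V_2)$ with separator $T=V_1\cap V_2$ such that $|T|<2b$ and $|R\cap V_i|\ge2b$ for both $i$. Then $V_i\ne V(J)$ and $|(R\cap V_i)\cup T|<24b$. Apply induction to each $J[V_i]$ with the set $(R\cap V_i)\cup T$, and join the two decompositions through the bag $R\cup T$.

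(ii) Suppose $|V(Z)\cap R|\ge2b$ for a core $R$. Every path leaving $V(Z)$ meets $\partial Z$, so $|R\setminus V(Z)|<2b$. Hence $|V(Z)\cap R|>22b$, and $11$ tame sets cannot cover $Z$. If $\tw(Z)\le w$, then Lemma \ref{lem:sep}(ii) gives $A,B\subseteq V(Z)\cap R$ of size $2b$ with $\kappa_Z(A,B)\le p$. But then $\kappa_H(A,B)\le p+b<2b$, a contradiction.
\end{proof}

For a vertex set $S$, an \emph{$S$-bridge} is either a single edge inside $S$, or the nonempty set of all edges incident to one component of $H-S$. Its \emph{attachments} are its vertices in $S$. For $|S|\le b$, let $Z_S$ be the union of the tame $S$-bridges. Any union of $S$-bridges has its boundary in $S$. Adding one bridge at a time and using Lemma \ref{lem:core}(ii), we see that $Z_S$ is a piece. Conversely, every piece $Z$ is a union of $\partial Z$-bridges, and so $Z\subseteq Z_{\partial Z}$.

\begin{lemma}\label{lem:cover}
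Let $\ell^*$ be the least number of pieces that cover $E(H)$. In time $n^{O(w)}$ we can find sets $S_1,\dots,S_\ell$ of size at most $b$ such that $Z_{S_1},\dots,Z_{S_\ell}$ cover $E(H)$ and $\ell\le2b\ell^*$.
\end{lemma}
\begin{proof}
We maintain a vertex set $X$ such that every $X$-bridge is tame and has at most $b$ attachments. Initially $X=V(H)$. Suppose that some piece $Z$ has more than $b$ vertices in $X$. We can test this by trying all the pieces $Z_S$. We show how to make $X$ smaller.

Let $A=X\cap V(Z)$, and let $T$ be a smallest set meeting all $A$--$\partial Z$ paths in $Z$. Then $|T|\le b<|A|$. Let $U$ be the set of vertices reachable from $A\setminus T$ in $Z-T$. It avoids $\partial Z$, so all edges at $U$ lie in $Z$, and $N_H(U)\subseteq T$. By Menger's theorem there are disjoint paths $P_t\subseteq U\cup\{t\}$ from the vertices $t\in T$ to $A$. Put $X'=(X\setminus U)\cup T$, so that $|X'|=|X|-|A|+|T|<|X|$.

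We check the invariant for a component $C'$ of $H-X'$. If $C'\subseteq U$, then its bridge lies in $Z$ and its attachments lie in $T$. Otherwise $C'$ avoids $U$ and lies in a component $C$ of $H-X$, so its bridge is tame. A vertex of $N(C')\setminus T$ lies in $N(C)\setminus(U\cup T)$. For $t\in N(C')\cap T$, the first vertex of $X$ on $P_t$ lies in $N(C)\cap(U\cup T)$, and these vertices are distinct. Hence $|N(C')|\le|N(C)|\le b$.

After at most $n$ such steps, every piece has at most $b$ vertices in $X$. We now form a set cover instance. Its elements are the distinct attachment sets of $X$-bridges, and each $S\subseteq X$ with $|S|\le b$ covers the elements contained in it. An $X$-bridge whose attachments lie in $S$ is a tame $S$-bridge. So any cover $S_1,\dots,S_\ell$ gives pieces $Z_{S_i}$ that cover $E(H)$. We compute a cover greedily.

By the usual analysis of the greedy algorithm, if some cover uses sets that are responsible for $n_1,n_2,\dots\ge1$ elements, then $\ell\le\sum_i(1+\ln n_i)$. Consider a piece $Z$ of an optimal cover of $E(H)$, and an $X$-bridge that shares an edge with $Z$. Either the bridge lies in $Z$, or its component contains a vertex of $\partial Z$. Bridges of the first kind give at most $2^b$ elements, all covered by the set $X\cap V(Z)$. There are at most $b$ bridges of the second kind, and we cover their elements one at a time. Thus $\ell\le(1+b\ln2+b)\ell^*\le2b\ell^*$.
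\end{proof}

\subsection{A Relaxed Notion of Solution}
Forgetting part of an optimal solution may increase the treewidth of the graph that it leaves. We therefore keep only the following two consequences of having treewidth at most $w$.

\begin{definition}
An edge set $F\subseteq E(H)$ is \emph{admissible} for $H$ if:
\begin{enumerate}
\item[(A1)] every $Y\subseteq V(F)$ with $|Y|\ge b$ has a partition $(A,B)$ with $|A|,|B|\ge2p$ and $\kappa_{H-F}(A,B)\le p$;
\item[(A2)] for every subgraph $H'$ of $H$, every $Z\subseteq E(H')\setminus F$ whose boundary in $H'$ has size at most $b$ is a piece of $H'$.
\end{enumerate}
A vertex set $P$ is admissible if the set $\inc(P)$ of edges incident to it is admissible. Let $\Psi(H)$ be the least cost of an admissible vertex set.
\end{definition}

If $\tw(H-F)\le w$, then $F$ is admissible by Lemmas \ref{lem:sep}(ii) and \ref{lem:core}(ii). Hence $\Psi(G)\le\OPT$. If $F$ is admissible for $H$, then $F\cap E(H')$ is admissible for every subgraph $H'$. So $\Psi$ never increases under deletions.

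\begin{lemma}\label{lem:split}
Let $F$ be admissible, and let $s\ge3p$ be an integer. Every $O\subseteq E(H)\setminus F$ with $|\partial O|\le s$ is covered by at most $(s-2p)/p$ pieces.
\end{lemma}
\begin{proof}
We use induction on $s$. If $s\le b$, then $O$ is a piece by (A2). Let $s>b$. We may assume that no superset of $O$ in $E(H)\setminus F$ has a boundary of size less than $s$, since otherwise induction applies to it. In particular $|\partial O|=s$.

Let $L=H-O-F$. We claim that $\kappa_L(\partial O,V(F))=s$. Otherwise a set $T_0$ of size less than $s$ meets all $\partial O$--$V(F)$ paths in $L$. Add to $O$ all edges at the vertices reachable from $\partial O\setminus T_0$ in $L-T_0$. The resulting set avoids $F$ and has its boundary in $T_0$, a contradiction.

So $L$ has disjoint paths $P_v$ from the vertices $v\in\partial O$ to vertices $y_v\in V(F)$. The vertices of $V(O)\setminus\partial O$ are isolated in $L$, so $P_v$ meets $V(O)$ only in $v$. By (A1) there are a partition $(B_1,B_2)$ of $\partial O$ with $|B_i|\ge2p$, and a set $T$ of at most $p$ vertices that meets all paths of $H-F$ between $\{y_v:v\in B_1\}$ and $\{y_v:v\in B_2\}$. Put
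\[
T'=(T\cap V(O))\cup\{v\in\partial O:P_v\text{ meets }T\}.
\]
Then $|T'|\le p$. Also $T'$ meets every $B_1$--$B_2$ path in $O$, because a path avoiding $T'$ would extend along two of the paths $P_v$ to one avoiding $T$.

Let $O_1$ consist of the edges of $O$ at the vertices reachable from $B_1\setminus T'$ in $O-T'$, and let $O_2=O\setminus O_1$. Then $\partial O_i\subseteq B_i\cup T'$. The numbers $s_i=|B_i|+p$ satisfy $3p\le s_i<s$ and $(s_1-2p)+(s_2-2p)=s-2p$. Induction completes the proof.
\end{proof}

\subsection{The Profile of a Piece}
Fix a piece $Q$ and a set $S\supseteq\partial Q$ with $|S|\le b$. Let $C=V(Q)\setminus S$ and $W=S\cup C$. Form a digraph by directing each edge of $Q$ both ways, and splitting each $s\in S$ into a source with its outgoing arcs and a sink with its incoming arcs. Let $D\subseteq W$, and let $I,I'\subseteq S$ be nonempty and of equal size. Say that $(I,I')$ is \emph{linked} after deleting $D$ if this digraph has $|I|$ disjoint paths from the sources of $I$ to the sinks of $I'$ that avoid all copies of vertices of $D$. The \emph{profile} $\pi(D)$ consists of the set $S\setminus D$ and the set of linked pairs. Both sets can only shrink as $D$ grows.

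\begin{lemma}\label{lem:chain}
Along any chain $D_0\subseteq D_1\subseteq\cdots$ of subsets of $W$, the profile changes at most $b^2+b$ times.
\end{lemma}
\begin{proof}
The set $S\setminus D$ changes at most $b$ times. For the linked pairs, let $A=A(D)$ be the $W\times W$ matrix whose $(u,v)$ entry is an indeterminate $x_{uv}$ if $uv$ is an edge of $Q-D$, and is zero otherwise. The indeterminates $x_{uv}$ and $x_{vu}$ are distinct. Define an $S\times S$ matrix of rational functions by
\[
\Lambda(D)=A_{SS}+A_{SC}(\Id-A_{CC})^{-1}A_{CS}.
\]
By the Schur complement formula,
\[
\det\Lambda(D)_{II'}\cdot\det(A_{CC}-\Id)=\det\begin{pmatrix}A_{II'}&A_{IC}\\A_{CI'}&A_{CC}-\Id\end{pmatrix}.
\]
A nonzero term in the expansion of the right side is a system of disjoint paths from $I$ to $I'$, together with cycles and fixed points covering the rest of $C$. Distinct terms have distinct monomials. Hence $\det\Lambda(D)_{II'}\ne0$ if and only if $(I,I')$ is linked.

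Let $\mathfrak p(D)$ be the ideal of polynomials over $\mathbb Q$ in $|S|^2$ variables that vanish at the entries of $\Lambda(D)$. It is the kernel of a homomorphism into a field, so it is prime. Enlarging $D$ sets some indeterminates to zero. This substitution is defined on $\Lambda(D)$, because $\det(\Id-A_{CC})$ has constant term $1$. It follows that $\mathfrak p(D_i)\subseteq\mathfrak p(D_{i+1})$. If a pair ceases to be linked, then the corresponding minor enters the ideal and the inclusion is strict. A polynomial ring in $|S|^2$ variables over a field has Krull dimension $|S|^2$, so there are at most $b^2$ strict inclusions.
\end{proof}

Given $D$, we can find in time $n^{O(w)}$ a cheapest $D'\subseteq W\setminus D$ with $\pi(D\cup D')\ne\pi(D)$, or determine that there is none. It is either a single vertex of $S$, or a subset of $C$ that unlinks some linked pair $(I,I')$. By Menger's theorem, the latter means that $D'$ and fewer than $|I|$ further vertices of the digraph together meet all remaining paths from $I$ to $I'$. We enumerate $I$, $I'$ and these further vertices, and compute a minimum-cost vertex cut within $C$.

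The next lemma says that the part of a solution that does not affect the profile can be forgotten.

\begin{lemma}\label{lem:forget}
Let $P$ be an admissible vertex set for $H$, and let $D\subseteq W$. If $\pi(D\cup(P\cap W))=\pi(D)$, then $P\setminus W$ is admissible for $H-D$.
\end{lemma}
\begin{proof}
By deleting $D$ from $H$, $Q$, $S$ and $P$, we may assume $D=\emptyset$. The hypothesis then gives $P\cap S=\emptyset$. All edges at $C$ lie in $Q$, so with $F=\inc(P)$ we have $\inc(P\setminus W)=F\setminus Q$. Call this set $F'$.

For (A1), note that $V(F')\subseteq V(F)\setminus C$. So it suffices to show that $\kappa_{H-F'}(A,B)\le\kappa_{H-F}(A,B)$ for disjoint sets $A,B$ avoiding $C$. Take disjoint paths in $H-F'$, directed from $A$ to $B$. If they use no edge of $Q$, they already avoid $F$. Otherwise their edges in $Q$, split at the vertices of $S$, form a path system that links some pair $(I,I')$. By hypothesis we can replace it by a system that links the same pair and avoids $P$. This preserves the in-degree and out-degree of every vertex outside $C$, and each vertex of $C$ has both degrees $0$ or both degrees $1$. So the new arcs contain the same number of disjoint $A$--$B$ paths, and they avoid $F$.

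For (A2), let $H'$ be a subgraph, and let $Z\subseteq E(H')\setminus F'$ have a boundary of size at most $b$ in $H'$. Then $Z\setminus Q$ avoids $F$ and has a boundary of size at most $2b=12p$ in $H'$. By Lemma \ref{lem:split} applied to $H'$, it is covered by $10$ pieces of $H'$. Together with $Q\cap E(H')$ these cover $Z$, so $Z$ is a piece of $H'$ by Lemma \ref{lem:core}(ii).
\end{proof}

\subsection{Putting it together}
\paragraph{The \textsc{Reduce} algorithm.} Start with $H=G$, and repeat the following while $H$ has a core.
\begin{enumerate}
\item Cover. Compute $S_1,\dots,S_\ell$ by Lemma \ref{lem:cover}. Let $W_i$ and $\pi_i$ be the vertex set and the profile defined by $Q=Z_{S_i}$ and $S=S_i$.
\item Sample. Let $y$ be the least cost, over all $i$, of a set $D\subseteq W_i$ with $\pi_i(D)\ne\pi_i(\emptyset)$. Choose $i\in\{1,\dots,\ell\}$ and $u\in(0,1]$ uniformly and independently, and put $\theta=y/u$.
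\item Delete. Start with $D=\emptyset$. While some $D'\subseteq W_i\setminus D$ of cost at most $\theta$ has $\pi_i(D\cup D')\ne\pi_i(D)$, add a cheapest such set to $D$, breaking ties in a fixed way. Then replace $H$ by $H-D$.
\end{enumerate}

\begin{lemma}\label{lem:step}
In each iteration $y$ is well defined, and
\[
\E[c(D)]\le14b(b^2+b)\,\E[\Psi(H)-\Psi(H-D)].
\]
\end{lemma}
\begin{proof}
Let $P$ be an admissible vertex set of cost $\Psi(H)$. The vertices of a core are not isolated, so $E(H)$ is not tame. Its boundary is empty, so (A2) gives $\inc(P)\ne\emptyset$. Call an index $i$ \emph{hit} if $P\cap W_i\ne\emptyset$, and let $\ell'$ be the number of hit indices. The hit pieces cover $\inc(P)$, so $\ell'\ge1$. The edges outside the hit pieces avoid $\inc(P)$ and have a boundary of size at most $b\ell'=6p\ell'$. By Lemma \ref{lem:split} they are covered by $6\ell'$ pieces. Hence $\ell^*\le7\ell'$, and so $\ell\le14b\ell'$.

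Let $i$ be hit, and put $C_i=c(P\cap W_i)$. The set $P\cap W_i$ changes the profile $\pi_i(\emptyset)$, since otherwise Lemma \ref{lem:forget} would give a cheaper admissible set. So $y$ is well defined and $C_i\ge y$. Given that $i$ is chosen, we have $\theta\ge C_i$ with probability $y/C_i$. In that event $P\cap W_i$ does not change the profile at the end of Step 3, and Lemma \ref{lem:forget} gives $\Psi(H-D)\le\Psi(H)-C_i$. As $\Psi$ never increases,
\[
\E[\Psi(H)-\Psi(H-D)]\ge\frac{\ell'}{\ell}\,y\ge\frac y{14b}.
\]

For the cost, fix any $i$. The sets added in Step 3 form a prefix of a sequence that does not depend on $\theta$. By Lemma \ref{lem:chain} this sequence has at most $b^2+b$ terms. A term of cost $x$ is added only if $\theta\ge x$, which has probability at most $y/x$. So $\E[c(D)]\le(b^2+b)y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bti}]
An iteration deletes a vertex whenever it chooses an index attaining $y$, and this has probability at least $1/\ell\ge1/n^2$. So the expected number of iterations is at most $n^3$, and each takes time $n^{O(w)}$. Summing Lemma \ref{lem:step} over the iterations bounds the expected total cost by $14b(b^2+b)\Psi(G)=O(w^3)\OPT$. The final graph has no core, so its treewidth is less than $26b$ by Lemma \ref{lem:core}(i).

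For the last claim, solve the problem exactly on the final graph. This adds at most $\OPT$ to the cost. It takes time $g(w)\poly(n)$, because treewidth at most $w$ is characterized by a computable finite list of forbidden minors \cite{Lag}, and a cheapest vertex set with a given monadic second-order property can be found in this time on graphs of treewidth $O(w)$ \cite{ALS}.
\end{proof}

\end{document}
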